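\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Logarithmic transport in the random hopping model: \\ a short proof via the inverse Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Markovi\'c and Schulz-Baldes proved a logarithmic lower bound on the moments of the position operator in the one-dimensional random hopping model. This note gives a short proof which needs no information on individual eigenvalues or eigenfunctions. A general matrix inequality bounds time-averaged transition probabilities from below by the entries of the inverse Hamiltonian. These entries are explicit, and their disorder average is estimated by a cyclic symmetry and Donsker's theorem. The argument also covers the endpoint time scale $e^{c\sqrt{N}}$ for a sample of length $N$, and it applies to hopping distributions without a density.
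\end{abstract}

\section{Introduction and overview}

A chain with independent, identically distributed hopping amplitudes and no potential is the simplest chiral system at a topological phase transition \cite{MSHP}. Its zero energy solutions are exponentials of a centered random walk \cite{TC,ITA}, and this walk also governs the singularity of the density of states found by Dyson \cite{Dys,KV}. Bagrets, Altland and Kamenev \cite{BAK} predicted that wave packets at such a transition spread like a power of the logarithm of time. A rigorous lower bound of this type was recently obtained by Markovi\'c and Schulz-Baldes \cite{MS}. The purpose of this note is to give a simpler proof of their theorem.

\vspace{.2cm}

The proof in \cite{MS} follows the eigenfunction of the smallest positive eigenvalue. It compares this eigenfunction with the zero energy solutions by oscillation theory and bounds the spectral gap above it. It then locates the two localization centers by means of fluctuation theory, an invariance principle for meanders and a moment bound for exponential random walks. None of these steps is needed below. The present approach is closer in spirit to \cite{DT}, where transport is deduced from information at a single energy, although the inequality used here is a different one.

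\vspace{.2cm}

The setting is that of \cite{MS}. Let $N=2N'$ and let $t_2,\ldots,t_N$ be i.i.d.\ random variables with values in $[a,b]$, where $0<a\leq b<\infty$. On $\CM^N$, with standard basis $|1\rangle,\ldots,|N\rangle$, consider
$$
(H^N\phi)_n\;=\;t_{n+1}\phi_{n+1}+t_n\phi_{n-1}\;,
\qquad
\phi_0=\phi_{N+1}=0\;.
$$
The wave packet and its time-averaged probability to be at site $n$ are
\begin{equation}
\label{eq-State}
\phi(t)\;=\;e^{-\imath H^Nt}\,\frac{|N'\rangle+|N'+1\rangle}{\sqrt{2}}\;,
\qquad
p_T(n)\;=\;\int_0^T\frac{dt}{T}\;|\phi_n(t)|^2\;.
\end{equation}
For $q\geq 0$, the disorder-averaged $q$-th moment of the position is
$$
M^N_q(T)\;=\;\EM\sum_{n=1}^N|n-N'|^q\,p_T(n)\;.
$$

\begin{theo}
\label{theo-Main}
Let $c>0$. There are constants $A>0$ and $N_0$, depending only on $c$ and the distribution of the hoppings, such that for all $q\geq0$, all even $N\geq N_0$ and all $T\geq e^{c\sqrt{N}}$,
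$$
M^N_q(T)\;\geq\;A\,8^{-q}\,N^{q-1}\;.
$$
\end{theo}

\begin{coro}
\label{coro-Main}
Let $q\geq 0$, $\alpha\geq\frac{1}{2}$ and $c_2>c_1>0$. There is a constant $A_{q,\alpha}>0$, which also depends on $c_1$, $c_2$ and the distribution of the hoppings, such that for all even $N$ and all $T$ with $e^{c_1N^\alpha}\leq T\leq e^{c_2N^\alpha}$,
$$
M^N_q(T)\;\geq\;A_{q,\alpha}\,\log(T)^{\frac{q-1}{\alpha}}\;.
$$
\end{coro}

Corollary~\ref{coro-Main} contains Theorem~1 of \cite{MS}, which asserts this bound for $\alpha>\frac12$ and some $c_2>c_1>2$, up to an error $\Oo(N^{q+5}e^{-N^\alpha})$.

\vspace{.2cm}

The idea is most easily seen for $T=\infty$. Set $G=(H^N)^{-1}$ and write $\phi_n(t)=\sum_E a_E\,e^{-\imath Et}$, where the sum runs over the distinct eigenvalues of $H^N$. Then $p_\infty(n)=\sum_E|a_E|^2$ and $\langle n|G\phi(0)\rangle=\sum_E a_E/E$, so that the Cauchy-Schwarz inequality gives
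\begin{equation}
\label{eq-Infinite}
p_\infty(n)\;\geq\;\frac{|\langle n|G\phi(0)\rangle|^2}{\Tr(G^2)}\;.
\end{equation}
This is a bound of the type introduced by Mazur \cite{Maz}, with $G$ as the conserved quantity. Section~\ref{sec-Det} shows that it survives at finite times, however close the eigenvalues are to each other. The entries of $G$ are exponentials of increments of a random walk. With positive probability, the sum of their squares is dominated by pairs of sites at a distance of order $N$. Once the chain is closed to a circle, all positions of such a pair are equivalent, so that prescribing one of its sites costs a factor of order $\frac1N$. This is proved in Section~\ref{sec-Prob}. Section~\ref{sec-Dyn} combines the two steps, and Section~\ref{sec-Comments} comments on the scope of the argument.

\section{Deterministic estimates}
\label{sec-Det}

\subsection{Transition probabilities and the inverse matrix}

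The following finite-time version of \eqref{eq-Infinite} uses neither the chiral symmetry nor the tridiagonal form. The device of selecting a good time by a trace computation and then shifting it to the origin is borrowed from the theory of Nikolskii-type inequalities for shift-invariant function spaces, see Borwein and Erd\'elyi \cite{BE}.

\begin{proposi}
\label{prop-Inverse}
Let $H$ be an invertible real symmetric $N\times N$ matrix and $G=H^{-1}$. For a unit vector $\phi(0)\in\RM^N$, set $\phi(t)=e^{-\imath Ht}\phi(0)$ and define $p_T$ as in \eqref{eq-State}. Then for all $n$ and $T>0$,
$$
p_T(n)\;\geq\;\frac{|\langle n|G\phi(0)\rangle|^2}{4\,\Tr(G^2)}\,-\,\frac{\|G\|}{T}\;.
$$
\end{proposi}

\noindent{\bf Proof.} Let $P(t)=|\phi(t)\rangle\langle\phi(t)|$ and set
$$
\rho\;=\;\int_0^T\frac{dt}{T}\,P(t)\;,
\qquad
\eta\;=\;\frac{2\|G\|}{T}\;,
\qquad
R\;=\;\rho+\eta\one\;.
$$
Integrating $\partial_tP=-\imath[H,P]$ gives $[H,\rho]=\frac{\imath}{T}(P(T)-P(0))$, which has trace norm at most $\frac{2}{T}$. Now $G\rho G=\rho G^2-G[H,\rho]G^2$. Since $0\leq R^{-1}\rho\leq\one$ and $\|R^{-1}\|\leq\eta^{-1}$, it follows that
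$$
\Tr(R^{-1}G\rho G)\;\leq\;\Tr(G^2)+\frac{2\|G\|^3}{\eta T}\;=\;\Tr(G^2)+\|G\|^2\;\leq\;2\,\Tr(G^2)\;.
$$
The l.h.s.\ is the average of $\langle G\phi(s)|R^{-1}|G\phi(s)\rangle$ over $s\in[0,T]$. Hence one can fix an $s\in[0,T]$ for which this quantity is at most $2\Tr(G^2)$. Put $v=e^{-\imath Hs}|n\rangle$. By the Cauchy-Schwarz inequality,
$$
|\langle n|G\phi(0)\rangle|^2
\;=\;|\langle R^{\frac12}v|R^{-\frac12}G\phi(s)\rangle|^2
\;\leq\;2\,\Tr(G^2)\,\langle v|R|v\rangle\;.
$$
As $H$ and $\phi(0)$ are real, $|\phi_n(-t)|=|\phi_n(t)|$. Therefore
$$
\langle v|R|v\rangle
\;=\;\int_0^T\frac{dt}{T}\,|\phi_n(t-s)|^2+\eta
\;\leq\;\int_{-T}^T\frac{dt}{T}\,|\phi_n(t)|^2+\eta
\;=\;2\,p_T(n)+\frac{2\|G\|}{T}\;.
$$
The last two displays give the claim.
\hfill$\Box$

\subsection{The inverse of a chiral Jacobi matrix}

The next formula is well known.

\begin{lemma}
\label{lem-Green}
The matrix $H^N$ is invertible. The entries of $G=(H^N)^{-1}$ are
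\begin{equation}
\label{eq-Green}
\langle 2k-1|G|2l\rangle\;=\;\langle 2l|G|2k-1\rangle\;=\;\frac{(-1)^{l-k}}{t_{2l}}\,\prod_{j=k}^{l-1}\frac{t_{2j+1}}{t_{2j}}\;,
\qquad 1\leq k\leq l\leq N'\;,
\end{equation}
and all other entries vanish.
\end{lemma}

\noindent{\bf Proof.} Fix $l$. Let $u_{2k-1}$ be the r.h.s.\ of \eqref{eq-Green} for $k\leq l$, and let $u$ vanish at all other sites. Then $t_{2l}u_{2l-1}=1$ and $t_{2k+1}u_{2k+1}+t_{2k}u_{2k-1}=0$ for $k<l$, which means $H^Nu=|2l\rangle$. Thus the block of $H^N$ mapping the $N'$ odd sites to the $N'$ even sites is invertible, with inverse given by \eqref{eq-Green}. The other off-diagonal block is its transpose, and the two diagonal blocks vanish.
\hfill$\Box$

\section{Probabilistic estimates}
\label{sec-Prob}

\subsection{The random walk on a circle}

Let $t_{N+1}$ be one further independent copy of the hoppings. The variables
$$
\xi_j\;=\;2\log\frac{t_{2j+1}}{t_{2j}}\;,\qquad j=1,\ldots,N'\;,
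$$
are i.i.d., bounded and centered. Their variance is denoted by $\sigma^2$. Reading the index of $\xi$ modulo $N'$, attach to each arc of the discrete circle the weight
$$
W_{l,r}\;=\;\exp(\xi_{l-r}+\cdots+\xi_{l-1})\;,
\qquad 1\leq l\leq N'\;,\quad 0\leq r<N'\;,
$$
with $W_{l,0}=1$. Let $I=[\frac{N'}{8},\frac{3N'}{8}]\cap\ZM$ and set
$$
Z\;=\;\sum_{l=1}^{N'}\sum_{r=0}^{N'-1}W_{l,r}\;,
\qquad
Y_l\;=\;\sum_{r\in I}W_{l,r}\;,
\qquad
Y\;=\;\sum_{l=1}^{N'}Y_l\;.
$$
Lemma~\ref{lem-Green} then shows
\begin{equation}
\label{eq-GW}
\langle 2(l-r)-1|G|2l\rangle^2\;=\;\frac{W_{l,r}}{t_{2l}^2}\quad\mbox{for }0\leq r<l\;,
\qquad\quad
\|G\|^2\;\leq\;\Tr(G^2)\;\leq\;\frac{2Z}{a^2}\;.
\end{equation}

\subsection{Weight of the macroscopic arcs}

Two textbook facts will be used. Let $B$ be a standard Brownian motion on $[0,1]$, and let $S_k$ be the partial sums of i.i.d.\ centered variables of variance $\sigma^2\in(0,\infty)$. By Donsker's theorem, the linear interpolation of $\frac{k}{n}\mapsto\frac{S_k}{\sigma\sqrt{n}}$ converges in law to $B$ in $C([0,1])$ as $n\to\infty$ \cite[Theorem~8.2]{Bil}. By the support theorem, $\PM(\|B-g\|_\infty<\epsilon)>0$ for every $\epsilon>0$ and every continuous $g$ with $g(0)=0$ \cite[Section~I.6]{Bas}.

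\begin{proposi}
\label{prop-Arcs}
Let $c>0$ and $\Ee=\{Y\geq\frac{1}{5}Z\mbox{ and }Z\leq e^{c\sqrt{N}}\}$. There is a constant $C>0$ such that for all sufficiently large even $N$ and all $l=1,\ldots,N'$,
$$
\EM\Big(\chi_\Ee\,\frac{Y_l}{Z}\Big)\;\geq\;\frac{C}{N}\;.
$$
\end{proposi}

\noindent{\bf Proof.} The first step is the cyclic averaging familiar from fluctuation theory \cite{Spi}. A cyclic shift of $(\xi_1,\ldots,\xi_{N'})$ preserves their joint law. It leaves $Z$, $Y$ and $\Ee$ unchanged and permutes the $Y_l$ cyclically. Hence
$$
\EM\Big(\chi_\Ee\,\frac{Y_l}{Z}\Big)\;=\;\frac{1}{N'}\,\EM\Big(\chi_\Ee\,\frac{Y}{Z}\Big)\;\geq\;\frac{\PM(\Ee)}{5N'}\;,
$$
and it remains to show $\liminf_N\PM(\Ee)>0$. If $\sigma=0$, all weights equal $1$. Then $Z=(N')^2$ and $Y/Z\to\frac14$, so that $\PM(\Ee)=1$ for large $N$.

Let now $\sigma>0$. Set $h=c\sqrt{N}$ and $S_k=\xi_1+\cdots+\xi_k$, and consider the event that the walk follows a tent:
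$$
\Ff\;=\;\Big\{\max_{0\leq k\leq N'}\Big|\frac{S_k}{h}-f\Big(\frac{k}{N'}\Big)\Big|<\frac{1}{100}\Big\}\;,
\qquad
f(x)\;=\;\min\{x,\tfrac12-x\}\;.
$$
Since balls in $C([0,1])$ are open, the two facts above give
$$
\liminf_N\,\PM(\Ff)\;\geq\;\PM\Big(\Big\|\frac{\sigma}{c\sqrt2}\,B-f\Big\|_\infty<\frac{1}{100}\Big)\;>\;0\;.
$$
Let us check that $\Ff\subset\Ee$ for large $N$. The weight $W_{l,r}$ corresponds to the arc $J=[\frac{l-r-1}{N'},\frac{l-1}{N'}]$ of $\RM/\ZM$, which has length $x=\frac{r}{N'}$. Viewed in $[0,1]$, this arc consists of at most two intervals, so $\log(W_{l,r})$ is a signed sum of at most four of the $S_k$. On $\Ff$ one therefore has
$$
\frac{\log(W_{l,r})}{h}\;\leq\;\int_Jf'(y)\,dy+\frac{4}{100}
\;=\;2\,\big|J\cap[0,\tfrac14]\big|-x+\frac{4}{100}
\;\leq\;f(x)+\frac{4}{100}\;.
$$
Now $f\leq\frac14$ everywhere and $f\leq\frac18$ outside of $[\frac18,\frac38]$. Thus $W_{l,r}\leq e^{h/3}$ for all $r$, and $W_{l,r}\leq e^{h/6}$ for $r\notin I$. On the other hand, if $N'\geq25$, then $r=\lfloor\frac{N'}{4}\rfloor$ lies in $I$ and $S_r/h\geq\frac14-\frac1{25}-\frac1{100}=\frac15$. Hence $Y\geq W_{r+1,r}=e^{S_r}\geq e^{h/5}$. As soon as $N^2\leq e^{h/30}$, one concludes
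$$
Z\;\leq\;N^2e^{h/3}\;\leq\;e^h\;,
\qquad
Z-Y\;\leq\;N^2e^{h/6}\;\leq\;e^{h/5}\;\leq\;Y\;,
$$
so that $\Ee$ occurs.
\hfill$\Box$

\section{Dynamics bound via the inverse Hamiltonian}
\label{sec-Dyn}

\noindent{\bf Proof} of Theorem~\ref{theo-Main}. Let $2l$ be the even one of the two initial sites $N'$ and $N'+1$. Every $r\in I$ satisfies $r<\frac{N'}{2}\leq l$. Hence $n_r=2(l-r)-1$ is a site of the sample, and $N'-n_r\geq2r\geq\frac{N}{8}$. Because $G$ has no entries between two odd sites, \eqref{eq-GW} gives $|\langle n_r|G\phi(0)\rangle|^2\geq W_{l,r}/(2b^2)$. Insert this and the second part of \eqref{eq-GW} into Proposition~\ref{prop-Inverse}, and sum over the at most $N'$ values of $r\in I$:
$$
\sum_{n=1}^N|n-N'|^q\,p_T(n)
\;\geq\;\Big(\frac{N}{8}\Big)^{q}\,\sum_{r\in I}p_T(n_r)
\;\geq\;\Big(\frac{N}{8}\Big)^{q}\,\Big(\frac{a^2}{16\,b^2}\,\frac{Y_l}{Z}-\frac{N\sqrt{Z}}{aT}\Big)\;.
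$$
On $\Ee$ and for $T\geq e^{c\sqrt{N}}$, one has $\sqrt{Z}/T\leq e^{-c\sqrt{N}/2}$. Outside of $\Ee$, the l.h.s.\ is still non-negative. Taking the expectation and using Proposition~\ref{prop-Arcs} thus leads to
$$
M^N_q(T)\;\geq\;\Big(\frac{N}{8}\Big)^{q}\,\Big(\frac{a^2C}{16\,b^2N}-\frac{N}{a}\,e^{-c\sqrt{N}/2}\Big)\;.
$$
For large $N$, this proves the theorem with $A=\frac{a^2C}{32\,b^2}$.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Corollary~\ref{coro-Main}. Write $\log(T)=\theta N^\alpha$ with $\theta\in[c_1,c_2]$. Then $T\geq e^{c_1\sqrt{N}}$ and $\log(T)^{\frac{q-1}{\alpha}}=\theta^{\frac{q-1}{\alpha}}N^{q-1}$. Hence the claim for $N\geq N_0$ follows from Theorem~\ref{theo-Main} with $c=c_1$. For each of the finitely many $N<N_0$, one has $M^N_q(T)\geq\EM\,p_T(N'+1)$. The r.h.s.\ is continuous in $T$, and it is positive because $\phi_{N'+1}(0)\neq0$. As $T$ ranges over a compact interval, it suffices to decrease $A_{q,\alpha}$.
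\hfill$\Box$

\section{Comments}
\label{sec-Comments}

The proof only uses that the hoppings lie in $[a,b]$ and that the $\xi_j$ are i.i.d.\ and centered. Both results therefore hold, with the same proof, whenever the pairs $(t_{2j},t_{2j+1})$ are i.i.d.\ in $[a,b]^2$ and $\EM\log(t_{2})=\EM\log(t_{3})$. This is the disordered Su-Schrieffer-Heeger chain at its transition point.

\vspace{.2cm}

For $\alpha=\frac12$, Corollary~\ref{coro-Main} gives the lower bound $\log(T)^{2q-2}$, up to a constant. Whether this exponent is optimal is not decided here, and the infinite chain is not treated. The argument also bypasses the description of the lowest eigenfunction, so the results of \cite{MS} on its two localization centers are not recovered.

\end{document}
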